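\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\K}{{\mathbb K}}\newcommand{\N}{{\mathbb N}}\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}\newcommand{\R}{{\mathbb R}}\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\an}{{\mathcal O}}\newcommand{\Ff}{{\mathcal F}}\newcommand{\Ss}{{\mathcal S}}
\newcommand{\gtm}{{\mathfrak m}}\newcommand{\gtq}{{\mathfrak q}}
\newcommand{\x}{{\tt x}}\newcommand{\y}{{\tt y}}\newcommand{\z}{{\tt z}}
\newcommand{\Spec}{\operatorname{Spec}}\newcommand{\ord}{\operatorname{ord}}
\newcommand{\st}{\operatorname{st}}

\begin{document}
\title[Desingularization of rings of analytic functions]{N\'eron--Popescu desingularization\\ for rings of global analytic functions}
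\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when N\'eron--Popescu desingularization holds for the ring $\an(X)$ of global analytic functions on a connected Stein or real analytic manifold $X$. This ring is a direct limit of smooth algebras if and only if $X$ is compact or has dimension at most one. In all other cases, for instance for entire functions of two variables, $\an(X)$ is not a direct limit of regular Noetherian rings, nor of algebras with rational singularities, and its module of K\"ahler differentials is not flat. We exhibit a quartic hypersurface of affine $4$-space that receives from each such $X$ an analytic map factoring through no smooth algebraic variety. We also prove that a non-principal countable ultrapower of a regular local ring of dimension at least two, of any characteristic, is never a direct limit of regular Noetherian rings. Thus desingularization, which holds for Pr\"ufer domains containing $\Q$, fails for coherent local domains of weak dimension two.
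\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Let $X$ be a connected Stein manifold or a connected real analytic manifold, and write $\K=\C$ in the first case and $\K=\R$ in the second. This paper compares the $\K$-algebra $\an(X)$ of global analytic functions with the smooth $\K$-algebras of algebraic geometry. We ask whether $\an(X)$ is a direct limit of smooth $\K$-algebras. Equivalently: \emph{does every analytic map from $X$ to an affine algebraic variety $Z$ factor through a morphism $V\to Z$ with $V$ smooth and affine?} For Noetherian rings the corresponding question has a classical answer \cite{p}, \cite[Tag 07GC]{st}.

\begin{thm}[Popescu]\label{popescu}
A regular Noetherian ring that contains a field $K$ of characteristic zero is a direct limit of smooth $K$-algebras.
\end{thm}

Suppose first that $X$ is a compact real analytic manifold. Then $\an(X)$ is Noetherian \cite{f} and regular \cite[VIII]{abr}, so Theorem \ref{popescu} applies. The relative form of that theorem is the basis of the global approximation theorems of Coste--Ruiz--Shiota \cite{crs} on compact Nash manifolds and of Lempert \cite{l} on holomorphically convex compact sets. If $X$ is Stein, Acquistapace--Broglia--Fernando \cite[Cor.~1.4, \S3]{abf} write $\an(X)$ as the \emph{inverse} limit of the excellent rings obtained by inverting the functions without zeros on a compact set. For a manifold these rings are regular, so the required factorization exists near each compact subset of $X$. In dimension one it exists globally, by resolution of singularities (Lemma \ref{prufer}).

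To our knowledge the remaining case, $X$ non-compact of dimension $\geq2$, has not been decided, even for $X=\C^2$. It is an instance of the problem of recognizing the non-Noetherian direct limits of regular Noetherian rings, studied by Asgharzadeh \cite{as}. A positive answer would transfer to $\an(X)$ all properties of smooth algebras that pass to direct limits. Recent work shows, by analytic methods, that $\an(X)$ does share several cohomological properties with smooth affine algebras, such as purity for the Brauer group \cite{bh} and the vanishing of \'etale cohomology with coefficients $\Z/m$ above the dimension \cite{b}.

We show that the answer is always negative, and that it remains negative if mild singularities are allowed. Call a Noetherian ring \emph{geometrically factorial} if the strict henselizations of its local rings are factorial. Regular Noetherian rings have this property.

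\begin{thm}[Global desingularization]\label{main}
The following assertions are equivalent:
\begin{itemize}
\item[(i)] $X$ is compact or $\dim(X)\leq1$.
\item[(ii)] $\an(X)$ is a direct limit of smooth $\K$-algebras.
\item[(iii)] $\an(X)$ is a direct limit of regular Noetherian rings.
\item[(iv)] $\an(X)$ is a direct limit of geometrically factorial rings.
\item[(v)] $\an(X)$ is a direct limit of finitely generated $\K$-algebras with rational singularities.
\item[(vi)] The module of (algebraic) K\"ahler differentials $\Omega_{\an(X)/\K}$ is flat over $\an(X)$.
\end{itemize}
\end{thm}

In particular, for $n\geq2$ the ring $\an(\C^n)$ is not a direct limit of smooth algebras over the polynomial ring, and $\an(\R^n)$ is not a direct limit of smooth algebras over the ring of Nash functions. A single target variety is enough to detect the failure.

\begin{thm}[A map without desingularization]\label{map}
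Let $Z\subset{\mathbb A}^4_\K$ be the hypersurface of equation $ab(a+b)=gm^3$. If $X$ is not compact and $\dim(X)\geq2$, there exists an analytic map $X\to Z(\K)$ with the following property: it does not lift to an analytic map $X\to V(\K)$ for any morphism $V\to Z$ from an algebraic variety that is smooth or has rational singularities.
\end{thm}

The obstruction is a divisibility property that is stable under direct limits. Put
$$
f_3(a,b):=ab(a+b)\qquad\text{and}\qquad f_2(a,b):=ab(a+b)(a-b).
$$

\begin{prop}\label{bounded}
Let $n\in\{2,3\}$ and let $A$ be a direct limit of geometrically factorial rings. If $n=3$, we also allow $A$ to be a direct limit of finitely generated algebras with rational singularities over a field of characteristic zero. If $a,b,g,m\in A$ satisfy $f_n(a,b)=gm^n$, there exist $N\geq1$ and $r,s\in A$ such that
\begin{equation}\label{div}
(ng)^N=r+s,\qquad rb\in aA,\qquad sa\in bA.
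\end{equation}
\end{prop}

In the factorial case the proof is the infinite descent of Fermat and Euler (compare \cite[\S2]{r}), together with Krull's intersection theorem. Conversely, duplication on the curve of genus one $f_n(a,b)=gm^n$ produces polynomial solutions in two variables in which $g$ is fixed, while $a,b$ are coprime and vanish to arbitrarily high order. The corresponding self-maps of $\PP^1$ are Latt\`es maps \cite{mi}, and multiples of a point on a twisted elliptic curve were used by Denef \cite{d} in connection with Hilbert's tenth problem. We interpolate all these solutions along a discrete subset of $X$. The resulting analytic solution satisfies \eqref{div} for no $N$.

The same equations give a purely algebraic result. Denote by $R^\natural$ the ultrapower of a ring $R$ with respect to a non-principal ultrafilter on $\N$.

\begin{thm}[Ultrapowers of regular local rings]\label{ultra}
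Let $R$ be a regular local ring of dimension $\geq2$ and arbitrary characteristic.
\begin{itemize}
\item[(i)] Neither $R^\N$ nor $R^\natural$ is a direct limit of geometrically factorial rings. In particular, neither is a direct limit of regular Noetherian rings.
\item[(ii)] If $\Q\subset R$, the module $\Omega_{R^\natural/\Q}$ is not flat.
\item[(iii)] If $\dim(R)=2$, then $R^\natural$ is a coherent local domain of weak global dimension $\leq2$.
\end{itemize}
\end{thm}

By Zariski's local uniformization theorem \cite{z}, valuation rings containing $\Q$ are direct limits of smooth $\Q$-algebras. These rings are the local domains of weak global dimension $\leq1$ that contain $\Q$. Theorem \ref{ultra} shows that the bound $1$ cannot be raised, even for coherent rings.

\subsection*{Structure of the article}
Section \ref{s2} fixes the terminology and gathers some standard facts, among them the one-dimensional case of Theorem \ref{main}. Section \ref{s3} contains the proofs of Proposition \ref{bounded} and Theorems \ref{main} and \ref{map}, except for the assertion on differentials. That assertion needs a separate argument, which occupies Section \ref{s4}. Theorem \ref{ultra} is proved in Section \ref{s5}.

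\section{Basic facts on analytic manifolds and direct limits}\label{s2}

\subsection{Conventions}
Rings are commutative with unit and manifolds are Hausdorff and second countable. Direct limits are filtered, and nothing is assumed about the transition maps. An algebra $A$ over a field $K$ is a direct limit of smooth $K$-algebras if and only if each homomorphism from a finitely generated $K$-algebra to $A$ factors through a smooth $K$-algebra \cite[Tag 07C3]{st}.

A finitely generated algebra $\Lambda$ over a field of characteristic zero has \emph{rational singularities} if it is normal and $H^i(Y,\an_Y)=0$ for $i>0$ and each resolution $Y\to\Spec(\Lambda)$. Smooth algebras have this property, and it is preserved by \'etale extensions.

We fix a non-principal ultrafilter on $\N:=\{1,2,\ldots\}$, and \emph{almost all $k$} refers to it. Thus $R^\natural$ is the ring of sequences in $R$, two of them being identified when they agree for almost all $k$.

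\subsection{Interpolation on a discrete set}
Cartan's Theorem B holds for coherent sheaves on $X$, also in the real case \cite{c,g}. Let $\{p_k\}_{k\geq1}$ be distinct points that form a closed discrete subset of $X$. Let $\gtm_k$ be the maximal ideal of $\an_{X,p_k}$ and put
$$
\Ss:=\{s\in\an(X):\ s(p_k)\neq0\text{ for all }k\}.
$$
The ring $\Ss^{-1}\an(X)$ is the analogue for a discrete set of the rings of fractions attached to compact sets in \cite[\S3]{abf}. As is done there, we find denominators as sections of a coherent sheaf of ideals.

\begin{lem}\label{interp}
\emph{(i)} Let $\Ff$ be a coherent sheaf on $X$. Given $\sigma_k\in\Ff_{p_k}$ and $e_k\geq1$, there exists $\sigma\in H^0(X,\Ff)$ such that $\sigma_{p_k}-\sigma_k\in\gtm_k^{e_k}\Ff_{p_k}$ for all $k$.

\emph{(ii)} Let $F,G\in\an(X)$ with $G\neq0$. If $G$ divides $F$ in $\an_{X,p_k}$ for all $k$, then $G$ divides $F$ in $\Ss^{-1}\an(X)$.
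\end{lem}
\begin{proof}
(i) Let ${\mathcal I}$ be the coherent sheaf of ideals with stalk $\gtm_k^{e_k}$ at $p_k$ and $\an_{X,p}$ at every other point $p$. Then $H^1(X,{\mathcal I}\Ff)=0$.

(ii) The coherent sheaf of ideals $(G\an_X:F)$ has stalk $\an_{X,p_k}$ at each $p_k$. By (i) it has a global section $s\in\Ss$, and $sF/G$ is analytic on $X$.
\end{proof}

\subsection{Initial forms}
Let $(O,\gtm)$ be a regular local ring. It is factorial and its graded ring is a polynomial ring. Each non-zero $a\in O$ has an order $\ord(a)$ and an initial form, and the initial form of a product is the product of the initial forms. Hence elements with coprime initial forms are coprime.

\begin{lem}\label{order}
Suppose that $a,b\in O$ have coprime initial forms of the same degree $d\geq1$.
\begin{itemize}
\item[(i)] If $\dim(O)=2$, then $\gtm^{2d-1}\subset(a,b)$.
\item[(ii)] If $n$ is a unit of $O$, $g\neq0$ and \eqref{div} holds in $O$, then $N\ord(g)\geq d$.
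\end{itemize}
\end{lem}
\begin{proof}
(i) Two coprime binary forms of degree $d$ generate all forms of degree $2d-1$, because their Sylvester matrix is invertible. Now apply Nakayama's lemma.

(ii) As $a,b$ are coprime, $a$ divides $r$ and $b$ divides $s$. Thus $g^N\in(a,b)\subset\gtm^d$.
\end{proof}

\subsection{Pr\"ufer domains}
A domain is \emph{Pr\"ufer} if its non-zero finitely generated ideals are invertible. The following is a standard consequence of resolution of singularities.

\begin{lem}\label{prufer}
A Pr\"ufer domain $A$ that contains a field $K$ of characteristic zero is a direct limit of smooth $K$-algebras. This applies to $\an(X)$ when $\dim(X)\leq1$.
\end{lem}
\begin{proof}
Let $\Lambda\subset A$ be a finitely generated subalgebra and let $Y\subset\PP^e_\Lambda$ be a resolution of $\Spec(\Lambda)$ \cite{h}. The generic point of $\Spec(A)$ lifts to a point $(F_0:\cdots:F_e)$ of $Y$ with $F_i\in A$. The ideal $(F_0,\ldots,F_e)$ is invertible, so we get a morphism $\Spec(A)\to Y$. By Jouanolou's lemma \cite[1.5]{j} there is a torsor $V\to Y$ under a vector bundle with $V$ affine. It is trivial over the affine scheme $\Spec(A)$. Hence $\Lambda\to A$ factors through the coordinate ring of $V$, which is smooth.

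If $\dim(X)\leq1$, functions $F_1,\ldots,F_e$ that are not all zero generate an invertible sheaf ${\mathcal L}$. By Theorem B there are $G_i\in H^0(X,{\mathcal L}^{-1})$ with $\sum_iF_iG_i=1$. As $F_jG_i\in\an(X)$ for all $i,j$, the ideal $(F_1,\ldots,F_e)\an(X)$ is invertible.
\end{proof}

\section{Direct limits of rings with mild singularities}\label{s3}

We begin by deducing Theorem \ref{main} from three results: Proposition \ref{bounded}, the existence of a suitable analytic solution of $f_3(a,b)=gm^3$ (Proposition \ref{solution}), and Theorem \ref{notflat}.

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i). If $\dim(X)\leq1$, Lemma \ref{prufer} gives (ii). Otherwise $X$ is a compact real analytic manifold, $\an(X)$ is regular and Noetherian, and Theorem \ref{popescu} gives (ii). The implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) and (ii) $\Rightarrow$ (v) are clear. So is (ii) $\Rightarrow$ (vi), because differentials commute with direct limits and those of a smooth algebra form a projective module.

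Assume now that (i) fails. Proposition \ref{solution} provides points $p_k\in X$ and functions $a,b,g,m\in\an(X)$ with $f_3(a,b)=gm^3$. At $p_k$ the function $g$ has order $3$, and $a,b$ have coprime initial forms of degree $4^k$. If (iv) or (v) held, Proposition \ref{bounded} and Lemma \ref{order}(ii) would give an integer $N$ with $3N\geq4^k$ for all $k$, which is absurd. Finally, (vi) fails by Theorem \ref{notflat}.
\end{proof}

\subsection{Infinite descent}
The core of Proposition \ref{bounded} is local.

\begin{lem}\label{descent}
Let $(O,\gtm)$ be a strictly henselian Noetherian local factorial domain. If $f_n(a,b)=gm^n$ in $O$ and $ng$ is a unit, then the ideal $(a,b)$ is principal.
\end{lem}
\begin{proof}
By Hensel's lemma each unit of $O$ is an $n$th power. Moreover, $O$ contains a root $\omega$ of $t^2+t+1$ if $n=3$, and a root $i$ of $t^2+1$ if $n=2$.

Call a pair $a,b$ \emph{bad} if $a,b\in\gtm$ are coprime and $f_n(a,b)$ is an $n$th power in $O$. If the ideal in the statement is not principal, we obtain a bad pair on dividing $a,b$ by their greatest common divisor, since $n$ divides $\deg(f_n)$. We claim: \emph{for each bad pair $a,b$ there is a bad pair $a',b'$ such that $(a,b)\subset(a',b')^n$.}

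Any two linear factors of $f_n(a,b)$ generate the ideal $(a,b)$. Hence these factors are non-zero and pairwise coprime, and each is an $n$th power. Write $a=a_*^n$ and $b=b_*^n$, where $a_*,b_*\in\gtm$ are coprime. Put $a':=a_*+b_*$ and
$$
b':=\omega a_*+\omega^2b_*\quad\text{if }n=3,\qquad\qquad b':=i(a_*-b_*)\quad\text{if }n=2.
$$
The determinants $\omega^2-\omega$ and $-2i$ of these substitutions have squares $-3$ and $-4$, so they are units. Thus $(a',b')=(a_*,b_*)$, and $a',b'\in\gtm$ are coprime. In the respective cases
$$
f_3(a',b')=-(a+b)\qquad\text{and}\qquad f_2(a',b')=2i(a-b)(a+b),
$$
which are $n$th powers. This proves the claim.

By iteration, a bad pair lies in $\bigcap_j\gtm^{n^j}=0$. This contradicts coprimality, so no bad pair exists.
\end{proof}

For rational singularities we use instead the well-known argument that extends rational maps to abelian varieties.

\begin{lem}\label{rational}
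Let $\Lambda$ be a finitely generated algebra with rational singularities over a field $K$ of characteristic zero. If $f_3(a,b)=gm^3$ in $\Lambda$ and $g$ is a unit, then $(a,b)$ is locally principal.
\end{lem}
\begin{proof}
Being locally principal can be checked after the faithfully flat \'etale extension that adjoins a cube root of $g$, and on each connected component. So we may assume that $\Lambda$ is a domain, that $g=1$, and that $a,b$ are not both zero.

Let $E\subset\PP^2_K$ be the smooth cubic $f_3(t_0,t_1)=t_2^3$. Choose a projective resolution $\pi:Y\to\Spec(\Lambda)$ on which $(a:b:m)$ defines a morphism $\psi:Y\to E$. Let $Y_\gtq$ be the fiber over a maximal ideal $\gtq$. We claim: \emph{$\psi(Y_\gtq)$ is a single point.}

Otherwise, as $Y_\gtq$ is connected and projective, it contains an integral curve that dominates $E$. Let $C$ be the normalization of this curve. The map $H^1(E,\an_E)\to H^1(C,\an_C)$ is injective, because the trace splits it. It also factors through $H^1(Y,\an_Y)=0$. This is impossible, since $E$ has genus one.

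One of $t_0,t_1$, say $t_0$, does not vanish at the point $\psi(Y_\gtq)$. Then $b/a$ is regular near $Y_\gtq$. As $\pi$ is proper and $\Lambda$ is normal, $b/a\in\Lambda_\gtq$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
The elements $a,b,g,m$ and their equation come from some member of the direct system, and \eqref{div} is preserved by homomorphisms. So we may assume that $A$ itself is geometrically factorial or has rational singularities.

The ideal $(a,b)$ is locally principal in $A[1/ng]$. In the second case this is Lemma \ref{rational}. In the first it follows from Lemma \ref{descent}, because a flat local extension does not change the minimal number of generators of an ideal. Hence in each local ring of $A[1/ng]$ one of $a,b$ divides the other. Consequently the ideal $(aA:b)+(bA:a)$ becomes the unit ideal in $A[1/ng]$. It therefore contains a power of $ng$, which is \eqref{div}.
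\end{proof}

\subsection{Polynomial solutions}
Let $\x,\y$ be indeterminates, $\z:=-\x-\y$ and $d_k:=4^k$. Starting from $\alpha_0=\beta_0=\gamma_0:=1$, define elements of $\Z[\x,\y]$ by
\begin{gather*}
a_k:=\x\alpha_k^3,\qquad b_k:=\y\beta_k^3,\qquad c_k:=\z\gamma_k^3,\qquad m_k:=\alpha_k\beta_k\gamma_k,\\
\alpha_{k+1}:=\alpha_k(b_k-c_k),\qquad\beta_{k+1}:=\beta_k(c_k-a_k),\qquad\gamma_{k+1}:=\gamma_k(a_k-b_k).
\end{gather*}
This recursion is the classical tangent construction on a diagonal cubic. The forms $a_k,b_k,c_k$ have degree $d_k$, and $m_k$ has degree $d_k-1$.

\begin{lem}\label{poly}
For each $k\geq0$ the following hold.
\begin{itemize}
\item[(i)] $a_k+b_k+c_k=0$ and $f_3(a_k,b_k)=f_3(\x,\y)m_k^3$.
\item[(ii)] Over any field of characteristic $\neq3$ the forms $a_k,b_k,c_k$ are pairwise coprime. Hence so are $\alpha_k,\beta_k,\gamma_k$.
\item[(iii)] $a_k\,db_k-b_k\,da_k=(-2)^km_k^2(\x\,d\y-\y\,d\x)$.
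\end{itemize}
\end{lem}
\begin{proof}
(i) The first equality follows by induction from the identity
$$
a(b-c)^3+b(c-a)^3+c(a-b)^3=(a-b)(b-c)(c-a)(a+b+c).
$$
Then $f_3(a_k,b_k)=-a_kb_kc_k=-\x\y\z\,m_k^3$.

(ii) Put $\ell:=\x+2\y$ and $\ell':=2\x+\y$. Then $a_1=\x\ell^3$, $b_1=-\y\ell'^3$ and $m_1=-\ell\ell'(\x-\y)$. By (i),
\begin{equation}\label{iter}
a_{k+1}=a_1(a_k,b_k),\qquad b_{k+1}=b_1(a_k,b_k),\qquad m_{k+1}=m_k\,m_1(a_k,b_k).
\end{equation}
Over an algebraically closed field of characteristic $\neq3$, the origin is the only common zero of $a_1,b_1$. By \eqref{iter} the same holds for $a_k,b_k$. Now use $c_k=-a_k-b_k$.

(iii) Put $\theta:=\x\,d\y-\y\,d\x$. As $\ell\,d\ell'-\ell'd\ell=-3\theta$, we have
$$
\frac{db_1}{b_1}-\frac{da_1}{a_1}=\frac{\theta}{\x\y}-\frac{9\theta}{\ell\ell'}=\frac{2(\x-\y)^2}{\x\y\ell\ell'}\,\theta.
$$
Multiplying by $a_1b_1$ gives the case $k=1$. The general case follows from \eqref{iter}.
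\end{proof}

\subsection{An analytic solution}
We now combine all the polynomial solutions into one analytic solution, at the price of three auxiliary factors $u,v,w$.

\begin{prop}\label{solution}
Assume that $X$ is not compact and $\dim(X)\geq2$. There exist a closed discrete set of distinct points $\{p_k\}_{k\geq1}$ and functions $x,y,\alpha,\beta,\gamma,u,v,w\in\an(X)$ such that, with $z:=-x-y$,
\begin{equation}\label{fermat}
ux\alpha^3+vy\beta^3+wz\gamma^3=0.
\end{equation}
Moreover, for each $k$ the germs of $x,y$ are part of a regular system of parameters of $\an_{X,p_k}$, and
\begin{equation}\label{cong}
\begin{aligned}
(\alpha,\beta,\gamma)&\equiv(\alpha_k,\beta_k,\gamma_k)(x,y)&&\bmod\gtm_k^{3d_k},\\
(u,v,w)&\equiv(1,1,1)&&\bmod\gtm_k^{d_k}.
\end{aligned}
\end{equation}
Consequently, the functions
\begin{equation}\label{abgm}
a:=ux\alpha^3,\qquad b:=vy\beta^3,\qquad g:=uvw\,xy(x+y),\qquad m:=\alpha\beta\gamma
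\end{equation}
satisfy $f_3(a,b)=gm^3$. At $p_k$ the function $g$ has order $3$, and $a,b$ have the coprime initial forms $a_k,b_k$.
\end{prop}
\begin{proof}
\noindent{\bf Step 1.} \emph{The case $X=\K^2$ and $p_k=(k,0)$.} Let $(t,y)$ be the coordinates of $\K^2$ and put $x:=\sin(\pi t)$. Then $x,y$ are local coordinates at each $p_k$. By Lemma \ref{interp}(i) there are $\alpha,\beta,\gamma\in\an(X)$ that satisfy the first line of \eqref{cong}.

At $p_k$ the functions $x\alpha^3$ and $y\beta^3$ have the coprime initial forms $a_k$ and $b_k$. By Lemmas \ref{poly}(i) and \ref{order}(i),
$$
x\alpha^3+y\beta^3+z\gamma^3\in\gtm_k^{3d_k}\subset\gtm_k^{d_k}\cdot(x\alpha^3,y\beta^3)\an_{X,p_k}.
$$
Let $\Ff\subset\an_X^3$ be the coherent sheaf of relations among $x\alpha^3,y\beta^3,z\gamma^3$. The last formula shows that $\Ff_{p_k}$ contains an element $\sigma_k\equiv(1,1,1)\bmod\gtm_k^{d_k}$. Lemma \ref{interp}(i), applied with $e_k=d_k$, gives a global section $(u,v,w)$ of $\Ff$ that satisfies the second line of \eqref{cong}.

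\noindent{\bf Step 2.} \emph{The general case.} As $X$ is not compact, it contains an infinite closed discrete set $\{p_k\}_{k\geq1}$. By Lemma \ref{interp}(i) there is an analytic map $X\to\K^2$ that sends $p_k$ to $(k,0)$ and has rank $2$ at $p_k$, for all $k$. The pull-backs of the functions of Step 1 have the stated properties.

The last assertions follow from \eqref{fermat}, \eqref{cong} and Lemma \ref{poly}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{map}]
Consider the map $(a,b,g,m):X\to Z(\K)$ given by \eqref{abgm}, and suppose that it lifts to $V$. Cover $V$ by finitely many affine open sets $\Spec(\Lambda_j)$. By Proposition \ref{bounded}, the pull-backs of the coordinates of $Z$ satisfy \eqref{div} in each $\Lambda_j$, with some exponent $N_j$. The germ of the lift at $p_k$ takes values in one of these open sets. It thus defines a homomorphism $\Lambda_j\to\an_{X,p_k}$ that sends those pull-backs to $a,b,g,m$. Lemma \ref{order}(ii) gives $3\max_jN_j\geq4^k$ for all $k$, a contradiction.
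\end{proof}

\begin{remarks}
(i) Theorem \ref{map} holds with the same proof for every reduced Stein space of dimension $\geq2$. One chooses the $p_k$ among the regular points of an irreducible component of dimension $\geq2$.

(ii) The proof also shows that local desingularization admits no uniform version. Fix a morphism $V\to Z$ with $V$ smooth and of finite type. Then only finitely many of the polynomial maps $(a_k,b_k,f_3(\x,\y),m_k):\K^2\to Z(\K)$ lift to $V$ formally at the origin.
\end{remarks}

\section{K\"ahler differentials of rings of analytic functions}\label{s4}

Here we complete the proof of Theorem \ref{main}.

\begin{thm}\label{notflat}
If $X$ is not compact and $\dim(X)\geq2$, then $\Omega_{\an(X)/\K}$ is not flat.
\end{thm}

We derive this from an algebraic criterion, which is used again in Section \ref{s5}. It rests on two standard properties of a flat module $M$. First, $IM\cap JM=(I\cap J)M$ for all ideals $I,J$. Second, $\bigwedge^2M$ is flat, because $M$ is a direct limit of free modules. The Wronskian in Step 1 below is the one familiar from the Mason--Stothers theorem \cite{ma}.

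\subsection{A criterion for non-flatness}
Let $K\subset F$ be fields of characteristic zero, and let $\gtm$ be the maximal ideal of $P:=F[[\x,\y]]$.

\begin{lem}\label{criterion}
Let $B$ be a $K$-algebra and $\Phi:B\to P^\natural$ a homomorphism of $K$-algebras. Suppose that $x,y,\alpha,\beta,\gamma,u,v,w\in B$ satisfy \eqref{fermat} and the following conditions.
\begin{itemize}
\item[(1)] $m:=\alpha\beta\gamma$ is not a zero divisor, and $\alpha^2B\cap\beta^2B\cap\gamma^2B=m^2B$.
\item[(2)] $\Phi(x)=\x$, $\Phi(y)=\y$, and the images of $\alpha,\beta,\gamma,u,v,w$ are represented by sequences whose $k$th terms satisfy \eqref{cong} with $\gtm$ in place of $\gtm_k$.
\end{itemize}
Then $\Omega:=\Omega_{B/K}$ is not flat over $B$.
\end{lem}
\begin{proof}
Suppose that $\Omega$ is flat. Define $a,b,g$ by \eqref{abgm}, and put $c:=wz\gamma^3=-a-b$.

\noindent{\bf Step 1.} \emph{There exists $\eta\in\Omega$ such that}
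\begin{equation}\label{eta}
m^2\eta=a\,db-b\,da\qquad\text{and}\qquad 3g\,d\eta=2\,dg\wedge\eta.
\end{equation}
Put $W:=a\,db-b\,da=b\,dc-c\,db$. As $a\in\alpha^2B$ and $da\in\alpha^2\Omega$, we have $W\in\alpha^2\Omega$. In the same way $W\in\beta^2\Omega$ and $W\in\gamma^2\Omega$. By flatness and (1), $W=m^2\eta$ for some $\eta\in\Omega$.

The element $h:=f_3(a,b)$ is a cubic form in $a,b$, so Euler's identity gives $dh\wedge W=3h\,da\wedge db$. As $dW=2\,da\wedge db$, we obtain $3h\,dW=2\,dh\wedge W$. Substitute $h=gm^3$ and $W=m^2\eta$. The terms containing $dm$ cancel, and we are left with
$$
m^5(3g\,d\eta-2\,dg\wedge\eta)=0.
$$
Since $\bigwedge^2\Omega$ is flat and $m$ is not a zero divisor, \eqref{eta} follows.

\noindent{\bf Step 2.} \emph{Two components of $\eta$.} The partial derivatives $\partial_\x,\partial_\y$ act termwise on $P^\natural$. The derivation $\partial_\x\circ\Phi$ corresponds to a $B$-linear map $\Omega\to P^\natural$. Let $(\eta_k)_k$ represent the image of $\eta$ under this map. Denote by $a_{(k)},b_{(k)},m_{(k)}\in P$ the $k$th terms of the sequences for $\Phi(a),\Phi(b),\Phi(m)$ obtained from those in (2). Then
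$$
a_{(k)}\equiv a_k,\quad b_{(k)}\equiv b_k\ \bmod\gtm^{2d_k},\qquad m_{(k)}\equiv m_k\ \bmod\gtm^{3d_k}.
$$
By \eqref{eta} and Lemma \ref{poly}(iii), for almost all $k$ we have
$$
m_{(k)}^2\eta_k=a_{(k)}\partial_\x b_{(k)}-b_{(k)}\partial_\x a_{(k)}\equiv-(-2)^k\y\,m_{(k)}^2\ \bmod\gtm^{3d_k-1}.
$$
As $m_{(k)}^2$ has order $2d_k-2$, this gives $\eta_k\equiv-(-2)^k\y\bmod\gtm^{d_k+1}$. The same computation with $\partial_\y$ gives a sequence congruent to $(-2)^k\x$ modulo $\gtm^{d_k+1}$.

\noindent{\bf Step 3.} \emph{A third derivation.} Let $\kappa$ be the field $F^\natural$ and let $\mu\in\kappa$ be the class of $((-2)^k)_k$. The terms of this sequence are pairwise distinct, so $\mu$ is transcendental over $F$. Choose an $F$-derivation $\delta$ of $\kappa$ with $\delta(\mu)=1$, and let it act on the coefficients of the series in $\kappa[[\x,\y]]$. It commutes with $\partial_\x$ and $\partial_\y$.

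Taking the class of each coefficient defines a homomorphism $\st:P^\natural\to\kappa[[\x,\y]]$. It commutes with $\partial_\x,\partial_\y$ and kills the sequences whose orders tend to infinity. Under $\st\circ\Phi$ the elements $u,v,w$ go to $1$, so $g$ goes to $G:=\x\y(\x+\y)$. Let $\xi\in\Omega_{\kappa[[\x,\y]]/K}$ be the image of $\eta$. By Step 2,
$$
\xi(\partial_\x)=-\mu\y\qquad\text{and}\qquad\xi(\partial_\y)=\mu\x.
$$
Put $S:=\xi(\delta)\in\kappa[[\x,\y]]$.

\noindent{\bf Step 4.} \emph{The contradiction.} For commuting derivations $D,D'$ one has $d\xi(D,D')=D(\xi(D'))-D'(\xi(D))$. Evaluate the identity $3G\,d\xi=2\,dG\wedge\xi$ on the pairs $(\partial_\x,\delta)$ and $(\partial_\y,\delta)$. As $\delta(G)=0$, we get
\begin{equation}\label{pde}
3G(\partial_\x S+\y)=2\y(2\x+\y)S,\qquad 3G(\partial_\y S-\x)=2\x(\x+2\y)S.
\end{equation}
Multiply the first equation by $\x$ and the second by $\y$, and add. This gives $\x\partial_\x S+\y\partial_\y S=2S$, so $S$ is a quadratic form. The first equation in \eqref{pde} shows that $\x(\x+\y)$ divides $S$, and the second that $\y$ divides $S$. Hence $S=0$. The first equation then reads $3G\y=0$, which is false.
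\end{proof}

\subsection{The analytic case}

\begin{proof}[Proof of Theorem \ref{notflat}]
Take the points and functions of Proposition \ref{solution}, and put $B:=\Ss^{-1}\an(X)$. As $\Omega_{B/\K}=\Ss^{-1}\Omega_{\an(X)/\K}$, it suffices to verify the hypotheses of Lemma \ref{criterion} with $K=F=\K$.

The ring $B$ is a domain and $m\neq0$. Let $H\in\an(X)$ belong to $\alpha^2B\cap\beta^2B\cap\gamma^2B$. Then $\alpha^2,\beta^2,\gamma^2$ divide $H$ in each $\an_{X,p_k}$. These three germs are pairwise coprime, because their initial forms are. Hence $m^2$ divides $H$ in each $\an_{X,p_k}$, and by Lemma \ref{interp}(ii) also in $B$. This proves (1).

Complete $x,y$ to a system of local coordinates at $p_k$. Taking Taylor series and setting the additional coordinates equal to zero defines a local homomorphism $\an_{X,p_k}\to P$. Together these homomorphisms define $\Phi:B\to P^\natural$, and (2) follows from \eqref{cong}.
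\end{proof}

\section{Ultrapowers of regular local rings}\label{s5}

In an ultrapower no interpolation is needed. To cover residue characteristic $3$ we use a second family of polynomial solutions.

\begin{lem}\label{polytwo}
For each $k\geq0$ there exist $a_k',b_k',m_k'\in\Z[\x,\y]$ with $f_2(a_k',b_k')=f_2(\x,\y)m_k'^2$, such that $a_k',b_k'$ are forms of degree $4^k$ that are coprime over any field of characteristic $\neq2$.
\end{lem}
\begin{proof}
Start from the pair $(\x,\y)$ and iterate the map
$$
T(a,b):=\big((a^2+b^2)^2,\ 4ab(a^2-b^2)\big).
$$
As $(a^2+b^2)^2\pm4ab(a^2-b^2)=(a^2\pm2ab-b^2)^2$, we have
$$
f_2(T(a,b))=f_2(a,b)\big(2(a^2+b^2)(a^4-6a^2b^2+b^4)\big)^2.
$$
Over an algebraically closed field of characteristic $\neq2$, only the origin is mapped to the origin by $T$. The same then holds for the iterates of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ultra}]
Let $x,y$ be part of a regular system of parameters of $R$.

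(i) Choose $n\in\{2,3\}$ invertible in $R$. Evaluate at $x,y$ the polynomials $a_k,b_k,m_k$ if $n=3$, and $a_k',b_k',m_k'$ if $n=2$. This gives sequences $a,b,m\in R^\N$ with $f_n(a,b)=gm^n$, where $g$ is the constant sequence $f_n(x,y)$. The $k$th terms of $a,b$ have coprime initial forms of degree $4^k$, and $f_n(x,y)$ has order at most $4$.

Suppose that $R^\N$ or $R^\natural$ is a direct limit of geometrically factorial rings. By Proposition \ref{bounded}, the $k$th terms satisfy \eqref{div} with a fixed exponent $N$ for almost all $k$. Lemma \ref{order}(ii) then gives $4N\geq4^k$ for infinitely many $k$, which is absurd.

(ii) By Cohen's structure theorem there is a local homomorphism $R\to P=F[[\x,\y]]$ that sends $x,y$ to $\x,\y$, where $F$ is the residue field of $R$. Let $\Phi:R^\natural\to P^\natural$ be its ultrapower. Apply Lemma \ref{criterion} with $K=\Q$, with $u=v=w=1$, and with $\alpha,\beta,\gamma$ the classes of the sequences $\alpha_k(x,y),\beta_k(x,y),\gamma_k(x,y)$. Equation \eqref{fermat} holds by Lemma \ref{poly}(i), and condition (2) is clear. Condition (1) holds term by term, because $R$ is factorial and these three elements are non-zero and pairwise coprime for each $k$.

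(iii) An ultrapower of a local domain is a local domain. As $R$ has global dimension $2$, the module of relations among $e$ elements of $R$ is free of rank $\leq e$. Given $e$ elements of $R^\natural$, this rank takes the same value $\rho$ for almost all their terms. Ultraproducts preserve exactness, so the ideal $I$ that they generate has a resolution
$$
0\to(R^\natural)^\rho\to(R^\natural)^e\to I\to0.
$$
Thus each finitely generated ideal of $R^\natural$ is finitely presented and has projective dimension $\leq1$. Hence $R^\natural$ is coherent and has weak global dimension $\leq2$.
\end{proof}

\end{document}
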